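\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Alt}{\mathrm{A}}

\title{Groups with compatible normal series are compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite groups are called compatible when they are quotients of a single finite group by isomorphic normal subgroups. Ding and Verret showed that groups with compatible normal series are compatible provided that certain automorphisms of the factors extend, and conjectured that the proviso is unnecessary. We prove this, for any number of groups at once and with a bound on the order of the witness. More generally, groups that have isomorphic normal subgroups with compatible quotients are compatible. It follows that supersoluble groups of the same order are compatible. We also solve the compatibility problem for groups with no abelian composition factors and for groups with elementary abelian Sylow subgroups.
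\end{abstract}

\maketitle

\section{Introduction}

The isomorphism types of a group $G$ and of a normal subgroup $N$ do not determine that of $G/N$. How much freedom is left when $G$ is finite? From now on, every group is finite. Two groups $L_1$ and $L_2$ are called \emph{compatible} if $L_1\cong G/N_1$ and $L_2\cong G/N_2$ for some group $G$ and some normal subgroups $N_1\cong N_2$ of $G$. The \emph{compatibility problem} asks which pairs have this property.

The problem comes from the study of paired subconstituents of permutation groups. By a result of Giudici, Glasby, Li and Verret \cite[Corollary~3.5]{GGLV}, two groups are compatible exactly when their regular representations occur as the in- and out-local actions of an arc-transitive group on a finite digraph. The same paper shows that every group is compatible with the direct product of the factors of any of its subnormal series, and that compatibility is not a transitive relation.

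Two groups have \emph{compatible normal series} if they have normal series whose factors, listed in order, are isomorphic. Ding and Verret proved that this condition is necessary for the compatibility of groups with no abelian composition factors \cite[Theorem~5.6]{DV1}, and conjectured that it is necessary and sufficient in general \cite[Conjecture~1.1]{DV2}. The strongest sufficient condition that we know of is their result \cite[Corollary~6.23]{DV2}. It requires compatible normal series and an extra hypothesis: for each pair of corresponding factors other than the first and the last, the two factors can be identified so that every automorphism induced on them by either group extends to an automorphism of the corresponding quotient of the other group. This covers nilpotent groups of the same order and groups of the same square-free order, but not all groups with compatible normal series \cite[Example~6.30]{DV2}.

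We remove the extra hypothesis, and so prove the sufficiency half of the conjecture. Theorem~\ref{thm:series} states that \emph{groups with compatible normal series are always compatible}. In fact, any $k$ groups of order $n$ with compatible normal series are quotients of one group $G$ by pairwise isomorphic normal subgroups, with $\log_2|G|\le(kn^2)^{\log_2n}$. In particular, supersoluble groups of the same order are compatible (Corollary~\ref{cor:supersoluble}), which contains both of the families just mentioned.

Our second main result, Theorem~\ref{thm:extension}, does not refer to series at all: \emph{if $A_1\trianglelefteq L_1$ and $A_2\trianglelefteq L_2$ are isomorphic and $L_1/A_1$ and $L_2/A_2$ are compatible, then $L_1$ and $L_2$ are compatible}. Thus the necessary condition in \cite[Corollary~5.4]{DV1} is also sufficient. The assumption $A_1\cong A_2$ can itself be weakened (Corollary~\ref{cor:covers}).

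Together with a necessary condition (Theorem~\ref{thm:necessary}), these results solve the compatibility problem for several classes of groups. Suppose that, for each prime $p$, either the Sylow $p$-subgroups of both groups are elementary abelian, or all the chief factors of $p$-power order of the two groups have the same order. Then the groups are compatible if and only if they have compatible normal series (Corollary~\ref{cor:exact}). Some hypothesis is needed for the `only if' part (Example~\ref{ex:limits}). We do not solve the problem for all groups. In particular, we do not decide whether $\Alt_4$ and $\C_{12}$ are compatible \cite[Problem~20.21]{Kourovka}.

Section~\ref{sec:prelim} collects definitions and elementary facts about fibre products. Section~\ref{sec:induced} treats induced extensions, which are the hybrid wreath products of \cite{DV2} in a different notation. The ideas behind the proofs are outlined in Section~\ref{sec:motivation}, and the proofs are given in Section~\ref{sec:main}.

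\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$ is an integer and $\delta$ ranges over $\{1,\ldots,k\}$. A statement involving $\delta$ is meant for every such $\delta$.

\subsection{Witness systems}

The following definition extends the terminology of \cite{DV1} from two groups to $k$ groups.

\begin{definition}
A \emph{witness system} for $(L_1,\ldots,L_k)$ is a tuple $(G,p_1,\ldots,p_k)$, where $G$ is a group and the $p_\delta:G\to L_\delta$ are surjective homomorphisms with pairwise isomorphic kernels. If one exists, then $L_1,\ldots,L_k$ are \emph{jointly compatible}.

Series
\[1=L_{0;\delta}\le L_{1;\delta}\le\cdots\le L_{\ell;\delta}=L_\delta\]
of normal subgroups of $L_\delta$ are \emph{compatible normal series} if, for each $i\in\{1,\ldots,\ell\}$, the isomorphism type of $L_{i;\delta}/L_{i-1;\delta}$ does not depend on $\delta$.
\end{definition}

For $k=2$, joint compatibility is just compatibility. The next notion is a variant of the trivially extendable homomorphisms of \cite{DV2}.

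\begin{definition}
Let $q:G\to L$ be a surjective homomorphism and let $A\trianglelefteq L$. We say that $A$ \emph{lifts along} $q$ if some normal subgroup of $G$ is mapped isomorphically onto $A$ by $q$.
\end{definition}

\begin{lemma}\label{lem:lift}
Suppose that $A\trianglelefteq L$ lifts along $q:G\to L$, and let $M\le A$. Then
\begin{itemize}
\item[\rm(i)] $q^{-1}(M)\cong M\times\ker(q)$;
\item[\rm(ii)] if $M\trianglelefteq L$, then $M$ lifts along $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widehat A\trianglelefteq G$ be mapped isomorphically onto $A$. Then $\widehat M:=\widehat A\cap q^{-1}(M)$ is mapped isomorphically onto $M$. The normal subgroups $\widehat A$ and $\ker(q)$ intersect trivially, so they commute and $q^{-1}(M)=\widehat M\times\ker(q)$. If $M\trianglelefteq L$, then $\widehat M$ is an intersection of normal subgroups of $G$.
\end{proof}

We will use two classical facts. The first is the \emph{cancellation law}: if $A\times X\cong A\times Y$, then $X\cong Y$. It follows from the Krull--Remak--Schmidt theorem \cite[Section~3.3]{Robinson}. For the second, see for instance Hall \cite{Hall}; a version of it is used in the proof of \cite[Theorem~3.1]{GGLV}.

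\begin{lemma}\label{lem:hall}
Every group $G$ is contained in a group $S$ in which any two isomorphic subgroups of $G$ are conjugate.
\end{lemma}

\begin{proof}
Embed $G$ in $S:=\Sym(G)$ by the left regular representation $\lambda$. Let $\varphi:H\to K$ be an isomorphism between subgroups of $G$, and let $t_1,\ldots,t_r$ and $u_1,\ldots,u_r$ be right transversals for $H$ and $K$. The permutation $\sigma$ of $G$ given by $\sigma(ht_i):=\varphi(h)u_i$ satisfies $\sigma\circ\lambda(h)\circ\sigma^{-1}=\lambda(\varphi(h))$ for all $h\in H$.
\end{proof}

\subsection{Fibre products}

By an \emph{extension} of $G$ we mean a group $E$ together with a surjective homomorphism $\varepsilon:E\to G$. Its \emph{kernel} is $\ker(\varepsilon)$. Let $(F,\eta)$ be another extension of $G$. We write $E\cong_GF$ if there is an isomorphism $\theta:E\to F$ with $\eta\circ\theta=\varepsilon$. We need three operations on extensions.
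\begin{itemize}
\item The \emph{fibre product} $E\times_GF:=\{(e,f)\in E\times F\mid\varepsilon(e)=\eta(f)\}$ is an extension of $G$ with kernel $\ker(\varepsilon)\times\ker(\eta)$.
\item For $H\le G$, the \emph{restriction} $E|_H:=\varepsilon^{-1}(H)$ is an extension of $H$.
\item For $\gamma\in\Aut(G)$, the \emph{twist} $\gamma E$ is the extension $(E,\gamma\circ\varepsilon)$ of $G$.
\end{itemize}
These operations respect isomorphism of extensions. The fibre product is associative and commutative up to $\cong_G$, and it commutes with restriction and with twisting.

\begin{lemma}\label{lem:fibre}
Let $(E,\varepsilon)$ and $(F,\eta)$ be extensions of $G$.
\begin{itemize}
\item[\rm(i)] The projection $E\times_GF\to E$ is surjective, its kernel is isomorphic to $\ker(\eta)$, and $\ker(\varepsilon)$ lifts along it.
\item[\rm(ii)] If $\gamma\in\Aut(G)$ and $\varepsilon\circ\theta=\gamma\circ\varepsilon$ for some $\theta\in\Aut(E)$, then $\gamma E\cong_GE$.
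\end{itemize}
\end{lemma}

\begin{proof}
(i) The projection is surjective because $\eta$ is. Its kernel is $1\times\ker(\eta)$, and it maps the normal subgroup $\ker(\varepsilon)\times1$ isomorphically onto $\ker(\varepsilon)$.

(ii) The required isomorphism is $\theta$.
\end{proof}

\section{Induced extensions}\label{sec:induced}

The construction below rests on the Krasner--Kaloujnine embedding. It is the induced extension of Gross and Kov\'acs \cite{GK}, and is isomorphic to the hybrid wreath product of \cite[Definition~4.1]{DV2}. We will need it for subgroups that are not normal.

\begin{definition}\label{def:induced}
Let $G\le S$ and let $(E,\varepsilon)$ be an extension of $G$. Let $\Omega$ be the set of right cosets of $G$ in $S$, and write $\omega$ for the coset $G$. Choose $t_\nu\in\nu$ for each $\nu\in\Omega$, with $t_\omega=1$. For $\nu\in\Omega$ and $s\in S$, put
\[\kappa(\nu,s):=t_\nu\,s\,t_{\nu s}^{-1}\in G.\]
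The wreath product $E\wr_\Omega S$ is the set $E^\Omega\times S$ with multiplication
\[(f,s)(f',s')=(f'',ss'),\qquad\text{where }f''(\nu)=f(\nu)f'(\nu s).\]
The \emph{induced extension} is
\[\Ind_G^S(E):=\{(f,s)\in E\wr_\Omega S\mid\varepsilon(f(\nu))=\kappa(\nu,s)\text{ for all }\nu\in\Omega\},\]
together with the map $(f,s)\mapsto s$.
\end{definition}

Part (iii) of the next lemma is \cite[Lemma~4.5(iii)]{DV2}.

\begin{lemma}\label{lem:induced}
In the notation of Definition~\ref{def:induced}, let $I:=\Ind_G^S(E)$.
\begin{itemize}
\item[\rm(i)] $I$ is an extension of $S$ with kernel isomorphic to $\ker(\varepsilon)^{|S:G|}$.
\item[\rm(ii)] $I|_G\cong_GE\times_GD$ for some extension $D$ of $G$.
\item[\rm(iii)] If $G\trianglelefteq S$, then $I|_G$ is isomorphic, as an extension of $G$, to the fibre product of the twists $\gamma_\nu E$ for $\nu\in\Omega$, where $\gamma_\nu(g):=t_\nu^{-1}gt_\nu$.
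\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\kappa(\nu,1)=1$ and $\kappa(\nu,ss')=\kappa(\nu,s)\kappa(\nu s,s')$. Thus $I$ contains the identity and is closed under multiplication, so it is a subgroup of the finite group $E\wr_\Omega S$. It maps onto $S$ because $\varepsilon$ is surjective, and the kernel is $\ker(\varepsilon)^\Omega$.

(ii) The group $G$ fixes $\omega$ and so acts on $\Omega':=\Omega\setminus\{\omega\}$. As in (i),
\[D:=\{(f,g)\in E\wr_{\Omega'}G\mid\varepsilon(f(\nu))=\kappa(\nu,g)\text{ for all }\nu\in\Omega'\}\]
is an extension of $G$. Since $\kappa(\omega,g)=g$ for $g\in G$, the map
\[(f,g)\mapsto\bigl(f(\omega),(f|_{\Omega'},g)\bigr)\]
is a bijection $I|_G\to E\times_GD$ that commutes with the maps to $G$. It is a homomorphism because $G$ fixes $\omega$.

(iii) Here $G$ fixes every $\nu\in\Omega$, so multiplication in $I|_G$ is coordinatewise, and $\kappa(\nu,g)=t_\nu gt_\nu^{-1}$ for $g\in G$. Hence $(f,g)\in I|_G$ if and only if $\gamma_\nu(\varepsilon(f(\nu)))=g$ for all $\nu\in\Omega$.
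\end{proof}

Isomorphic subgroups of $G$ need not have isomorphic preimages in an extension of $G$. Indeed, Karshon, Lubotzky, McReynolds, Reid and Shusterman \cite{KLMRS} proved that only conjugate subgroups have isomorphic preimages in every extension. The next lemma shows that a lost isomorphism can always be restored by one further fibre product.

\begin{lemma}\label{lem:stable}
Let $N_1,\ldots,N_k$ be pairwise isomorphic subgroups of $G$, and let $E$ be an extension of $G$. There is an extension $D$ of $G$ such that the preimages of $N_1,\ldots,N_k$ in $E\times_GD$ are pairwise isomorphic.
\end{lemma}

\begin{proof}
Take $S$ as in Lemma~\ref{lem:hall} and put $I:=\Ind_G^S(E)$. The $N_\delta$ are conjugate in $S$ and $I\to S$ is surjective, so their preimages are conjugate in $I$, and hence isomorphic. These preimages lie in $I|_G$, and the result follows from Lemma~\ref{lem:induced}(ii).
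\end{proof}

\section{Motivation for main results}\label{sec:motivation}

This section is informal, and the proofs do not depend on it.

\subsection{Adding a factor at the bottom}

Suppose that $L_1$ and $L_2$ have a common normal subgroup $A$, and that $G$ is a witness for $L_1/A$ and $L_2/A$, with kernels $N_1\cong N_2$. Pulling $L_1$ and $L_2$ back to $G$ and taking the fibre product gives an extension $E$ of $G$ that maps onto both groups. The preimage of $N_\delta$ in $E$ is the direct product of $A$ and the kernel of $E\to L_\delta$. By cancellation, it would be enough for these two preimages to be isomorphic.

They need not be. However, the direct decomposition survives when $E$ is replaced by any $E\times_GD$, and Lemma~\ref{lem:stable} supplies a suitable $D$. Nothing has to be assumed about the actions on $A$, since the isomorphism comes from conjugation in a larger group.

\subsection{Merging two factors}

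Repeating this argument shows that groups with compatible normal series are compatible. Each step passes through the symmetric group on the previous witness, so the resulting bound on the order is a tower of exponentials.

For a better bound we use the recursion of \cite{DV2}, which merges the lowest two factors $A$ and $B$ into one. This requires an extension of $B$ that is a restriction of suitable extensions of both $L_1/A$ and $L_2/A$. In \cite{DV2}, the extra hypothesis serves to match up the twists produced by Lemma~\ref{lem:induced}(iii). We induce instead a fibre product of twists by all the automorphisms of $B$. Further twisting only permutes its factors, so there is nothing left to match.

\section{Main results}\label{sec:main}

\subsection{Extensions of compatible groups}

\begin{theorem}\label{thm:extension}
Let $A_\delta\trianglelefteq L_\delta$. If $A_1,\ldots,A_k$ are pairwise isomorphic and $L_1/A_1,\ldots,L_k/A_k$ are jointly compatible, then $L_1,\ldots,L_k$ are jointly compatible. Moreover, they have a witness system $(\widetilde G,q_1,\ldots,q_k)$ such that $A_\delta$ lifts along $q_\delta$.
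\end{theorem}

\begin{proof}
Let $(G,p_1,\ldots,p_k)$ be a witness system for the quotients, and put $N_\delta:=\ker(p_\delta)$. The group
\[E:=\{(g,l_1,\ldots,l_k)\in G\times L_1\times\cdots\times L_k\mid p_\delta(g)=l_\delta A_\delta\text{ for all }\delta\}\]
is an extension of $G$ via its first coordinate. Let $(D,\eta)$ be the extension of $G$ given by Lemma~\ref{lem:stable}, and let $\widetilde G:=E\times_GD$. Thus $\widetilde G$ consists of the tuples $(g,l_1,\ldots,l_k,d)$ such that $\eta(d)=g$ and $p_\delta(g)=l_\delta A_\delta$ for all $\delta$.

Let $q_\delta:\widetilde G\to L_\delta$ be the projection to the coordinate $l_\delta$. It is surjective: given $l_\delta$, we can choose $g$ because $p_\delta$ is surjective, and then choose each remaining coordinate separately.

Let $\widehat A_\delta$ be the set of elements of $\widetilde G$ whose coordinates other than $l_\delta$ are all trivial. It is an intersection of kernels of projections, so it is normal in $\widetilde G$. A tuple of this shape lies in $\widetilde G$ exactly when $l_\delta\in A_\delta$, so $q_\delta$ maps $\widehat A_\delta$ isomorphically onto $A_\delta$. Hence $A_\delta$ lifts along $q_\delta$, and Lemma~\ref{lem:lift}(i) gives
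\[q_\delta^{-1}(A_\delta)\cong A_\delta\times\ker(q_\delta).\]

An element of $\widetilde G$ has $l_\delta\in A_\delta$ if and only if it has $g\in N_\delta$. So $q_\delta^{-1}(A_\delta)$ is the preimage of $N_\delta$ in $\widetilde G$. By the choice of $D$, these preimages are pairwise isomorphic. So are the $A_\delta$, and the cancellation law shows that the groups $\ker(q_\delta)$ are pairwise isomorphic.
\end{proof}

It is enough that the $A_\delta$ become isomorphic in extensions with isomorphic kernels.

\begin{corollary}\label{cor:covers}
Let $A_\delta\trianglelefteq L_\delta$, and suppose that $L_1/A_1,\ldots,L_k/A_k$ are jointly compatible. Suppose that there are extensions $\pi_\delta:\widetilde L_\delta\to L_\delta$ such that
\begin{itemize}
\item[\rm(i)] the groups $\ker(\pi_\delta)$ are pairwise isomorphic, and
\item[\rm(ii)] the groups $\pi_\delta^{-1}(A_\delta)$ are pairwise isomorphic.
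\end{itemize}
Then $L_1,\ldots,L_k$ are jointly compatible.
\end{corollary}

\begin{proof}
Put $P_\delta:=\pi_\delta^{-1}(A_\delta)$, so that $\widetilde L_\delta/P_\delta\cong L_\delta/A_\delta$. By Theorem~\ref{thm:extension}, there is a witness system $(G,q_1,\ldots,q_k)$ for $(\widetilde L_1,\ldots,\widetilde L_k)$ such that $P_\delta$ lifts along $q_\delta$. As $\ker(\pi_\delta)\le P_\delta$, Lemma~\ref{lem:lift}(i) gives
\[\ker(\pi_\delta\circ q_\delta)\cong\ker(\pi_\delta)\times\ker(q_\delta).\]
Hence $G$ and the maps $\pi_\delta\circ q_\delta$ form a witness system for $(L_1,\ldots,L_k)$.
\end{proof}

\subsection{Compatible normal series}

By Theorem~\ref{thm:extension} and induction on the length, groups with compatible normal series are jointly compatible. We now give a second proof, which yields the bound stated in the introduction.

\begin{lemma}\label{lem:merge}
Let $A$ and $B$ be groups and let $c$ be a positive integer. Let $A_\delta\le K_\delta$ be normal subgroups of $L_\delta$ with $A_\delta\cong A$, $K_\delta/A_\delta\cong B$ and $|L_\delta:K_\delta|=c$. Put $m:=kc\,|\Aut(B)|$. There are extensions $\pi_\delta:\widetilde L_\delta\to L_\delta$ such that
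\begin{itemize}
\item[\rm(i)] $\ker(\pi_\delta)\cong A^{m-1}$, and $A_\delta$ lifts along $\pi_\delta$;
\item[\rm(ii)] the groups $\pi_\delta^{-1}(K_\delta)$ are pairwise isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
Put $S_\delta:=L_\delta/A_\delta$, and identify its normal subgroup $K_\delta/A_\delta$ with $B$ by any isomorphism. Then $L_\delta$ is an extension of $S_\delta$, and its restriction to $B$ is $K_\delta$. In this proof, we write fibre products of extensions of $B$ as sums. Let
\[Y:=\sum_{j=1}^k\ \sum_{\gamma\in\Aut(B)}\gamma K_j.\]
Twisting permutes the summands, so $\gamma Y\cong_BY$ for all $\gamma\in\Aut(B)$. Let $Y_\delta$ be the same sum with the term $(j,\gamma)=(\delta,\mathrm{id})$ omitted. Then $Y\cong_BK_\delta+Y_\delta$, and the kernel of $Y_\delta$ is isomorphic to $A^{k|\Aut(B)|-1}$.

Let $D_\delta$ be the fibre product over $S_\delta$ of $\Ind_B^{S_\delta}(Y_\delta)$ and $c-1$ copies of $L_\delta$. By Lemma~\ref{lem:induced}(i), its kernel is a direct product of
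\[c\,(k|\Aut(B)|-1)+(c-1)=m-1\]
copies of $A$. Let $\widetilde L_\delta:=L_\delta\times_{S_\delta}D_\delta$, and let $\pi_\delta$ be the projection to the first coordinate. Then (i) follows from Lemma~\ref{lem:fibre}(i).

The group $\pi_\delta^{-1}(K_\delta)$ is the restriction to $B$ of the extension $\widetilde L_\delta$ of $S_\delta$. By Lemma~\ref{lem:induced}(iii),
\[\widetilde L_\delta|_B\cong_B\sum_\nu\,(K_\delta+\gamma_\nu Y_\delta),\]
where $\nu$ runs over the $c$ cosets of $B$ in $S_\delta$, and $\gamma_\nu\in\Aut(B)$ is conjugation by an element of $S_\delta$. Conjugation by a preimage of this element in $L_\delta$ is an automorphism of $K_\delta$ that induces $\gamma_\nu$. So $K_\delta\cong_B\gamma_\nu K_\delta$ by Lemma~\ref{lem:fibre}(ii), and
\[\widetilde L_\delta|_B\cong_B\sum_\nu\gamma_\nu(K_\delta+Y_\delta)\cong_B\sum_\nu\gamma_\nu Y\cong_B\underbrace{Y+\cdots+Y}_{c}.\]
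The last expression does not depend on $\delta$, which proves (ii).
\end{proof}

\begin{theorem}\label{thm:series}
Let $L_1,\ldots,L_k$ be groups of order $n$ with compatible normal series. Then they are jointly compatible. They have a witness system $(G,p_1,\ldots,p_k)$ in which every composition factor of $G$ is a composition factor of $L_1$ and
\[\log_2|G|\le(kn^2)^{\log_2n}.\]
\end{theorem}

\begin{proof}
We may assume that $n>1$ and that the common factors $B_i\cong L_{i;\delta}/L_{i-1;\delta}$, for $1\le i\le\ell$, are nontrivial. Put
\[m_i:=k\,|L_1:L_{i;1}|\,|\Aut(B_i)|.\]
We show by induction on $\ell$ that there is a witness system $(G,p_1,\ldots,p_k)$ such that
\begin{itemize}
\item[\rm(a)] $L_{1;\delta}$ lifts along $p_\delta$;
\item[\rm(b)] $|G|\le n^{m_2\cdots m_\ell}$, and every composition factor of $G$ is one of $L_1$.
\end{itemize}
If $\ell=1$, then the $L_\delta$ are isomorphic, and we take $G=L_1$ and isomorphisms $p_\delta$.

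Let $\ell\ge2$. Apply Lemma~\ref{lem:merge} with $A_\delta=L_{1;\delta}$ and $K_\delta=L_{2;\delta}$, and put $P_\delta:=\pi_\delta^{-1}(L_{2;\delta})$. Since $\ker(\pi_\delta)\cong B_1^{m_2-1}$, the group $\widetilde L_\delta$ has order at most $n^{m_2}$ and has no new composition factors. The series
\[1<P_\delta<\pi_\delta^{-1}(L_{3;\delta})<\cdots<\pi_\delta^{-1}(L_{\ell;\delta})=\widetilde L_\delta\]
are compatible normal series of length $\ell-1$. Their factors after the first are $B_3,\ldots,B_\ell$, and the numbers attached to these factors are again $m_3,\ldots,m_\ell$. By induction, there is a witness system $(G,q_1,\ldots,q_k)$ for $(\widetilde L_1,\ldots,\widetilde L_k)$ such that $P_\delta$ lifts along $q_\delta$ and (b) holds.

Put $p_\delta:=\pi_\delta\circ q_\delta$. As $\ker(\pi_\delta)\le P_\delta$, Lemma~\ref{lem:lift}(i) gives
\[\ker(p_\delta)\cong B_1^{m_2-1}\times\ker(q_\delta),\]
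so $(G,p_1,\ldots,p_k)$ is a witness system for $(L_1,\ldots,L_k)$. By Lemma~\ref{lem:merge}(i), some normal subgroup of $\widetilde L_\delta$ is mapped isomorphically onto $L_{1;\delta}$ by $\pi_\delta$. This subgroup lies in $P_\delta$, so it lifts along $q_\delta$ by Lemma~\ref{lem:lift}(ii). This proves (a) and completes the induction.

It remains to estimate the order. Put $r:=\log_2n$, so that $\ell\le r$. Each $B_i$ is generated by at most $r$ elements, so $\prod_i|\Aut(B_i)|\le\prod_i|B_i|^r=n^r$. Since $r\le kn$, we obtain
\[\log_2|G|\le r\,m_2\cdots m_\ell\le r\,(kn)^{r-1}n^r\le(kn^2)^r.\qedhere\]
\end{proof}

In particular, the two groups of \cite[Example~6.30]{DV2}, whose compatibility was left undecided there, are compatible. The next corollary contains \cite[Corollaries~6.25 and~6.29]{DV2}.

\begin{corollary}\label{cor:supersoluble}
Supersoluble groups of the same order are jointly compatible. More generally, groups of the same order are jointly compatible if they have pairwise isomorphic normal subgroups with supersoluble quotients.
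\end{corollary}

\begin{proof}
A supersoluble group has a normal series whose factors have prime order, with the primes in non-increasing order from the bottom \cite[5.4.8]{Robinson}. This sequence of factors depends only on the order of the group. So, in both cases, the groups have compatible normal series and Theorem~\ref{thm:series} applies.
\end{proof}

\subsection{Necessary and sufficient conditions}

From now on, $k=2$. For a simple group $T$ and a group $X$, we define a characteristic subgroup $R_T(X)$ as follows. If $T\cong\C_p$, it is the largest normal $p$-subgroup of $X$. If $T$ is nonabelian, it is the subgroup generated by the subnormal subgroups of $X$ isomorphic to $T$, and this is a direct power of $T$ \cite[Lemma~5.2(i)]{DV1}. In both cases,
\begin{equation}\label{eq:radical}
R_T(X)\cap N=R_T(N)\qquad\text{for every }N\trianglelefteq X.
\end{equation}
This is standard for abelian $T$, and is \cite[Lemma~5.2(ii)]{DV1} for nonabelian $T$. The use of these subgroups in the next proof follows \cite{DV1}.

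\begin{theorem}\label{thm:necessary}
If $L_1$ and $L_2$ are compatible, then they have normal series $1=L_{0;\delta}\le\cdots\le L_{\ell;\delta}=L_\delta$ such that, for each $i\in\{1,\ldots,\ell\}$,
\begin{itemize}
\item[\rm(i)] $L_{i;1}/L_{i-1;1}$ and $L_{i;2}/L_{i-1;2}$ are either isomorphic direct powers of a nonabelian simple group, or $p$-groups of the same order for some prime $p$;
\item[\rm(ii)] $L_1/L_{i;1}$ and $L_2/L_{i;2}$ are compatible.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(G,p_1,p_2)$ be a witness system, and put $N_\delta:=\ker(p_\delta)$. We use induction on $|G|$, the case $G=1$ being trivial. Let $T$ be a simple direct factor of a minimal normal subgroup of $G$. Then $R:=R_T(G)$ is nontrivial. Put $L_{1;\delta}:=p_\delta(R)\trianglelefteq L_\delta$.

By \eqref{eq:radical}, $L_{1;\delta}\cong R/R_T(N_\delta)$. Since $N_1\cong N_2$, the groups $L_{1;1}$ and $L_{1;2}$ have the same order. They are $p$-groups if $T\cong\C_p$. Otherwise they are direct powers of $T$, and so are isomorphic.

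The map $p_\delta$ induces a surjection $G/R\to L_\delta/L_{1;\delta}$ with kernel
\[N_\delta R/R\cong N_\delta/R_T(N_\delta).\]
These two kernels are isomorphic, so we have a witness system for $(L_1/L_{1;1},L_2/L_{1;2})$ of smaller order. Apply the induction hypothesis to it and take preimages in $L_\delta$.
\end{proof}

Combining this with Theorem~\ref{thm:extension} gives an exact reduction to smaller groups.

\begin{corollary}\label{cor:fitting}
Let $L_1$ and $L_2$ be nontrivial groups whose Fitting subgroups have coprime orders. Then $L_1$ and $L_2$ are compatible if and only if they have isomorphic nontrivial normal subgroups with compatible quotients.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:extension}. For the converse, take the first nontrivial terms of the series in Theorem~\ref{thm:necessary}. By the hypothesis on the Fitting subgroups, they are not $p$-groups of the same order, so they are isomorphic.
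\end{proof}

\begin{corollary}\label{cor:exact}
Let $L_1$ and $L_2$ be groups such that, for each prime $p$, at least one of the following holds:
\begin{itemize}
\item[\rm(i)] the Sylow $p$-subgroups of $L_1$ and of $L_2$ are elementary abelian;
\item[\rm(ii)] there is an integer $d$ such that every chief factor of $L_1$ or $L_2$ that is a $p$-group has order $p^d$.
\end{itemize}
Then $L_1$ and $L_2$ are compatible if and only if they have compatible normal series. In particular, compatibility is decidable for such pairs.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:series}. For the other, take the series in Theorem~\ref{thm:necessary}, and consider two corresponding factors that are $p$-groups of the same order. If (i) holds for $p$, then both are elementary abelian, so they are isomorphic. If (ii) holds, refine each of them into chief factors of $L_\delta$. These are all isomorphic to $\C_p^d$, and there are equally many for $\delta=1$ and for $\delta=2$. Doing this for every such pair gives compatible normal series.
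\end{proof}

Condition (ii) holds for $p$ when both groups have cyclic Sylow $p$-subgroups. It holds for every $p$ when the groups have no abelian composition factors; in that case the `only if' part is \cite[Theorem~5.6]{DV1}.

We finish with two examples. The first shows that Corollary~\ref{cor:covers} applies to more pairs than Theorem~\ref{thm:series} does. Consequently, the hypothesis of Corollary~\ref{cor:exact} cannot simply be dropped.

\begin{example}\label{ex:limits}
Let $p$ be an odd prime, let $V:=\mathbb F_p^3$ and let $0\ne e\in V$. Let $P$ be the set $V\times\Lambda^2V$ with multiplication
\[(u,a)(v,b):=(u+v,\ a+b+\tfrac12\,u\wedge v).\]
This is a group of order $p^6$ and exponent $p$, on which $\GL(V)$ acts naturally. The commutator of $(u,a)$ and $(v,b)$ is $(0,u\wedge v)$. It follows that
\[Q_1:=\{0\}\times\Lambda^2V\qquad\text{and}\qquad Q_2:=\mathbb F_pe\times(e\wedge V)\]
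are elementary abelian normal subgroups of order $p^3$. Here $P/Q_1\cong V$, while $H:=P/Q_2$ is nonabelian of order $p^3$.

Let $Z\le\GL(V)$ be an irreducible cyclic subgroup of order $p^3-1$, and put $L_1:=V\rtimes Z$ and $L_2:=H\times Z$. Corollary~\ref{cor:covers}, applied with $A_1=V$, $A_2=H$, $\widetilde L_1=P\rtimes Z$ and $\widetilde L_2=P\times Z$, shows that $L_1$ and $L_2$ are compatible. Every nontrivial normal subgroup of $L_1$ contains $V$, whereas $L_2$ has no subgroup isomorphic to $V$. So $L_1$ and $L_2$ do not have compatible normal series.
\end{example}

The second example marks where our results stop.

\begin{example}
The groups $\Alt_4$ and $\C_{12}$ satisfy the conclusion of Theorem~\ref{thm:necessary}, but have no isomorphic nontrivial normal subgroups. They are compatible if and only if there is a $2$-group $P$, with an automorphism $\alpha$ of order $3$ and isomorphic normal subgroups $Q_1$ and $Q_2$, such that $\alpha(Q_1)=Q_1$, $\alpha$ acts nontrivially on $P/Q_1\cong\C_2^2$, and $P/Q_2\cong\C_4$. Note that $\alpha$ need not preserve $Q_2$.

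Indeed, given such a group, apply Corollary~\ref{cor:covers} to the normal subgroups of order $4$, with $\widetilde L_1=P\rtimes\langle\alpha\rangle$ and $\widetilde L_2=P\times\C_3$. Conversely, let $(G,p_1,p_2)$ be a witness system of least order, with kernels $N_1$ and $N_2$. By \cite[Lemmas~4.2 and~3.4(iv)]{DV1}, we have $G\ne N_1N_2$, and $N_1$ has the same set of composition factors as $p_2(N_1)$. The only nontrivial common quotient of $\Alt_4$ and $\C_{12}$ is $\C_3$. Hence $|G:N_1N_2|=3$ and $|p_2(N_1)|=4$, so $P:=N_1N_2$ is a $2$-group. Take $Q_\delta:=N_\delta$, and let $\alpha$ be conjugation by an element of $G$ of order $3$.

We do not know whether such a $2$-group exists.
\end{example}

\end{document}
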